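\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Rmb}{\mathbb{R}}
\newcommand{\Cmc}{\mathcal{C}}
\newcommand{\Dmc}{\mathcal{D}}
\newcommand{\Gmc}{\mathcal{G}}
\newcommand{\Hmc}{\mathcal{H}}
\newcommand{\Jmc}{\mathcal{J}}
\newcommand{\Mmc}{\mathcal{M}}
\newcommand{\Pmc}{\mathcal{P}}
\newcommand{\Rmc}{\mathcal{R}}
\newcommand{\Smc}{\mathcal{S}}
\newcommand{\Ebf}{\mathbf{E}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}

\title{Large Deviations for Brownian Particle Systems with Killing:\\ A Short Proof}
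\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the large deviation principle of Budhiraja, Fan and Wu for
Brownian particles that are killed at a rate set by the surviving population. The
cumulative killing rate solves a scalar differential equation whose right side is
nonincreasing in the unknown. This makes the system stable under perturbation of the
empirical measure of the noise, near any measure of finite entropy and subject to a
second moment bound. The large deviation principle then follows from Sanov's theorem.
The rate function is shown to coincide with the original one, and the growth condition
on the killing function is slightly relaxed.

\medskip\noindent
{\bf AMS subject classifications:} Primary 60F10, 60K35; secondary 60B10.

\noindent
{\bf Keywords:} Large deviations, weak interaction, killing, Sanov's theorem,
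relative entropy.
\end{abstract}

\section{Introduction}

This note concerns large deviations for a particle approximation of the nonlocal
reaction-diffusion equation
\begin{equation}\label{eq:pde}
 \partial_t u=\tfrac12\Delta u-\lan\zeta,u\ran\,u \ \text{ on }(0,\infty)\times\Rd,
 \qquad u(0,\cdot)=\delta_0 .
\end{equation}
Here $\zeta\colon\Rd\to\Rmb_+$ is continuous and
\begin{equation}\label{eq:growth}
 \zeta(y)/\|y\|^2\to0\quad\text{as }\|y\|\to\infty .
\end{equation}
Particle $i$ follows a standard Brownian motion $B_i$ in $\Rd$ and carries an
exponential clock $X_i$ of mean one, all these variables being independent. It dies
when the cumulative killing rate reaches $X_i$. The survivors among the first $n$
particles are thus described by
\begin{equation}\label{eq:mun}
 \mu^n(t)=\frac1n\sum_{i=1}^n\delta_{B_i(t)}
 \one_{\{X_i>\int_0^t\lan\zeta,\mu^n(s)\ran\,ds\}} .
\end{equation}
One may think of $\zeta(y)$ as the rate at which an individual located at $y$ uses up a
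shared resource.

Budhiraja, Fan and Wu \cite[Theorem 3.2]{BFW} proved a large deviation principle (LDP)
for the paths $\mu^n$ when $\zeta(y)\le C(1+\|y\|^p)$ for some $p<2$, a condition that
implies \eqref{eq:growth}. They first extend the Bou\'e--Dupuis formula \cite{BD} to
functionals of Brownian motion and additional random variables. They then prove
tightness of controlled particle systems, identify the limit points, construct nearly
optimal controls, and give a separate argument for compactness of level sets. The
survey \cite{Bud} approaches the problem through the same representation, and we know
of no other proof.

Our starting point is an observation from the introduction of \cite{BFW}: $\mu^n$ is a
function of $\Gamma^n\doteq\frac1n\sum_{i=1}^n\delta_{(B_i,X_i)}$, to which Sanov's
theorem applies. That route is set aside there because the function is not continuous.
We show that enough continuity remains. The indicator in \eqref{eq:mun} does no harm
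at measures of finite entropy, since their clock marginals have no atoms. The
unboundedness of $\zeta$ does no harm under a second moment bound, and $\Gamma^n$
violates a large such bound only at a large exponential cost. Finally, the feedback in
\eqref{eq:mun} is stabilizing, because more killing in the past means a lower killing
rate now. This monotonicity gives uniqueness in \cite[Lemma 3.1]{BFW}. Here it gives
the stability estimate \eqref{eq:key}, from which both large deviation bounds and the
compactness of level sets follow in a few lines each. No controlled particle system and
no tightness argument is needed.

Deriving mean field large deviations by contraction from the empirical measure of the
noise is an idea of Tanaka \cite{Tan}; see also \cite{CDFM}. The closest general result
is \cite[Theorem 4.1]{Fis}, which, like Remark (c) after \cite[Theorem 4.2.1]{DZ},
asks for continuity only at points of finite rate. For unbounded $\zeta$ even this
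fails in the weak topology, so we repeat the usual contraction argument with a moment
cutoff, in the spirit of Sanov's theorem for Wasserstein distances \cite{WWW}. To
recover the rate function of \cite{BFW} we use F\"ollmer's identity between entropy and
energy \cite{Fol} (see also \cite{Leh} and \cite[Lemma B.1]{Fis}). We prove the version
that we need, taking from L\'eonard \cite{Leo} the idea of producing the drift by the
Riesz representation theorem. No result of \cite{BFW} is used.

Section \ref{sec:model} fixes notation and Section \ref{sec:ldp} states the theorem.
Section \ref{sec:rep} rewrites the rate function in terms of entropy, and Section
\ref{sec:stab} proves the stability result. The upper bound, the lower bound and the
compactness of level sets occupy Sections \ref{sec:upper}, \ref{sec:lower} and
\ref{sec:rate}. The entropy identity is proved in Section \ref{sec:pf}.

\section{Model and notation}\label{sec:model}

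Fix $T<\infty$. Let $\Cmc$ be the space of continuous paths $w\colon[0,T]\to\Rd$ with
norm $\|w\|_*\doteq\sup_t\|w(t)\|$, and let $\Smc\doteq\Cmc\times\Rmb_+$, with generic
point $(w,x)$. We write $\Pmc(\cdot)$ and $\Mmc(\cdot)$ for spaces of probability and
sub-probability measures. They carry the weak topology, metrized by the bounded
Lipschitz distance $d_{BL}$. Let $\Dmc$ be the Skorokhod space of c\`adl\`ag paths
$[0,T]\to\Mmc(\Rd)$, and recall that uniform convergence implies convergence in $\Dmc$.
Solving \eqref{eq:mun} from one death to the next defines $\mu^n$ as a $\Dmc$-valued
random variable. By \eqref{eq:growth}, for each $\eps>0$ there is $C_\eps<\infty$ with
\begin{equation}\label{eq:eps}
 0\le\zeta(y)\le C_\eps+\eps\|y\|^2,\qquad y\in\Rd .
\end{equation}

Let $\mu_0$ be Wiener measure on $\Cmc$, let $\theta$ be the law of $X_1$, and put
$m\doteq\mu_0\otimes\theta$. The relative entropy $R(\gamma\|\lambda)$ equals
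$\int\log\frac{d\gamma}{d\lambda}\,d\gamma$ if $\gamma\ll\lambda$, and $\infty$
otherwise. We use the following classical facts for Polish spaces (see
\cite[Lemma 1.4.3 and Theorem C.3.1]{DE}). The function $R(\cdot\|\lambda)$ is lower
semicontinuous with compact sub-level sets. Relative entropy does not increase when
both measures are pushed forward by the same measurable map. If $g$ is nonnegative or
$\gamma$-integrable, then
\begin{equation}\label{eq:dv}
 \int g\,d\gamma\le R(\gamma\|\lambda)+\log\int e^g\,d\lambda .
\end{equation}
If $\gamma\in\Pmc(\Smc)$ has second marginal $\eta$, the chain rule gives
\begin{equation}\label{eq:chain}
 R(\gamma\|m)=R(\gamma\|\mu_0\otimes\eta)+R(\eta\|\theta).
\end{equation}
Sanov's theorem \cite[Theorem 6.2.10]{DZ} states that $\{\Gamma^n\}$ satisfies the LDP
in $\Pmc(\Smc)$ with rate function $R(\cdot\|m)$.

Let $V(\gamma)\doteq\int\|w\|_*^2\,d\gamma$. By the reflection principle we can fix
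$c>0$ such that $\kappa\doteq\log\Ebf\exp(c\|B_1\|_*^2)<\infty$. Then \eqref{eq:dv} and
Markov's inequality give
\begin{equation}\label{eq:moment}
 cV(\gamma)\le R(\gamma\|m)+\kappa,\qquad
 \Pbf\big(V(\Gamma^n)>L\big)\le e^{-n(cL-\kappa)} .
\end{equation}

\section{Large deviation principle}\label{sec:ldp}

We recall the rate function of \cite{BFW}.

\subsection{Canonical space and processes}

Let $\Rmc^W$ consist of the measures $r(dy\,dt)=r_t(dy)\,dt$ on $\Rd\times[0,T]$ with
$r_t\in\Pmc(\Rd)$ and $\int\|y\|\,dr<\infty$, with the Wasserstein distance of order
one. On $\Xi\doteq\Cmc\times\Cmc\times\Rmc^W\times\Rmb_+$ denote the coordinates by
$(\tilde b,b,\rho,\tilde\sigma)$. Let $\Gmc_t$ be the $\sigma$-field generated by
$\tilde\sigma$ and the restrictions of $\tilde b$, $b$ and $\rho$ to the time interval
$[0,t]$. For $\Theta\in\Pmc(\Xi)$, the laws of $\tilde\sigma$ and
$(\tilde b,\tilde\sigma)$ are written $\Theta_{(4)}$ and $\Theta_{(1,4)}$.

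\subsection{Rate function and statement of the LDP}

Let $\Pmc_\infty$ be the set of $\Theta\in\Pmc(\Xi)$ with $\Theta_{(4)}\ll\theta$ under
which
\begin{enumerate}
\item[(1)] $b$ is a standard $d$-dimensional $\Gmc_t$-Brownian motion;
\item[(2)] $\int_{\Rd\times[0,T]}\|y\|^2\,\rho(dy\,dt)<\infty$ a.s.;
\item[(3)] $\tilde b(t)=b(t)+\int_{\Rd\times[0,t]}y\,\rho(dy\,ds)$ for all $t$, a.s.
\end{enumerate}
The cost of $\Theta$ is
\[
 \Jmc(\Theta)\doteq\Ebf^\Theta\Big[\half\int_{\Rd\times[0,T]}\|y\|^2\,\rho(dy\,dt)\Big]
 +R(\Theta_{(4)}\|\theta).
\]
For $\gamma\in\Pmc(\Smc)$, $t\in[0,T]$ and $a\in(-\infty,\infty]$, define
$\nu_\gamma(t,a)\in\Mmc(\Rd)$ by
\[
 \lan f,\nu_\gamma(t,a)\ran\doteq\int_\Smc f(w(t))\,\one_{\{x>a\}}\,\gamma(dw\,dx).
\]
We say that $\gamma$ \emph{drives} a measurable path $\pi\colon[0,T]\to\Mmc(\Rd)$ if
\begin{equation}\label{eq:drive}
 \pi(t)=\nu_\gamma\Big(t,\int_0^t\lan\zeta,\pi(s)\ran\,ds\Big),\qquad t\in[0,T].
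\end{equation}
Equation \eqref{eq:mun} says exactly that $\Gamma^n$ drives $\mu^n$. With
$\inf\emptyset\doteq\infty$, set
\begin{equation}\label{eq:I}
 I(\pi)\doteq\inf\{\Jmc(\Theta):\Theta\in\Pmc_\infty,\ \Theta_{(1,4)}\text{ drives }\pi\},
 \qquad\pi\in\Dmc .
\end{equation}
This is the function $I$ of \cite{BFW}. Indeed, the path called $\varpi_\Theta$ there
is, for $\Jmc(\Theta)<\infty$, the solution of \eqref{eq:drive} with
$\gamma=\Theta_{(1,4)}$. (Its existence and uniqueness are proved below.)

\begin{theorem}\label{thm:main}
Under \eqref{eq:growth}, $\{\mu^n\}$ satisfies the LDP in $\Dmc$ with rate function
$I$. That is, $\{I\le M\}$ is compact for every $M<\infty$, and for closed
$F\subset\Dmc$ and open $G\subset\Dmc$,
\[
 \limsup_{n\to\infty}\frac1n\log\Pbf(\mu^n\in F)\le-\inf_FI,\qquad
 \liminf_{n\to\infty}\frac1n\log\Pbf(\mu^n\in G)\ge-\inf_GI .
\]
\end{theorem}

\section{An entropy formula for the rate function}\label{sec:rep}

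The next result involves neither the particle system nor $\zeta$. It is proved in
Section \ref{sec:pf}.

\begin{proposition}\label{prop:ent}
{\rm(a)} If $\Theta\in\Pmc_\infty$, then $R(\Theta_{(1,4)}\|m)\le\Jmc(\Theta)$.

{\rm(b)} If $R(\gamma\|m)<\infty$, then there is $\Theta\in\Pmc_\infty$ with
$\Theta_{(1,4)}=\gamma$ and $\Jmc(\Theta)\le R(\gamma\|m)$.
\end{proposition}

The constraint involving $\pi$ in \eqref{eq:I} depends on $\Theta$ only through
$\Theta_{(1,4)}$. Hence
\begin{equation}\label{eq:Ient}
 I(\pi)=\inf\{R(\gamma\|m):\gamma\in\Pmc(\Smc)\text{ drives }\pi\}.
\end{equation}

\section{Stability properties}\label{sec:stab}

Let $\phi_\gamma(t,a)\doteq\lan\zeta,\nu_\gamma(t,a)\ran$. By \eqref{eq:eps},
\begin{equation}\label{eq:phi}
 0\le\phi_\gamma\le C_1+V(\gamma),\qquad\text{and }
 a\mapsto\phi_\gamma(t,a)\text{ is nonincreasing.}
\end{equation}
Both results of this section concern measures in $\Pmc(\Smc)$ such that
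\begin{equation}\label{eq:conv}
 R(\gamma\|m)<\infty,\qquad\gamma_n\to\gamma,\qquad\sup_nV(\gamma_n)<\infty .
\end{equation}
By \eqref{eq:moment}, the choice $\gamma_n\equiv\gamma$ is allowed whenever
$R(\gamma\|m)<\infty$.

\begin{lemma}\label{lem:cont}
Assume \eqref{eq:conv}, and let $(t_n,a_n)\to(t,a)$ in $[0,T]\times\Rmb$. Then
$\nu_{\gamma_n}(t_n,a_n)\to\nu_\gamma(t,a)$ and
$\phi_{\gamma_n}(t_n,a_n)\to\phi_\gamma(t,a)$.
\end{lemma}

\begin{proof}
By Skorokhod's representation theorem, there are random variables $(W_n,Y_n)$ with laws
$\gamma_n$ converging a.s.\ to some $(W,Y)$ with law $\gamma$. Since $\gamma\ll m$, we
have $Y\ne a$ a.s. So for every continuous $f$,
\[
 Z_n\doteq f(W_n(t_n))\one_{\{Y_n>a_n\}}\to f(W(t))\one_{\{Y>a\}}\quad\text{a.s.}
\]
For bounded $f$ the expectations converge, which is the first claim. For $f=\zeta$,
\eqref{eq:eps} gives $\Ebf(Z_n-C_\eps)^+\le\eps\sup_kV(\gamma_k)$ for all $n$ and
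$\eps$. Thus $\{Z_n\}$ is uniformly integrable, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:stab}
Each $\gamma$ with $R(\gamma\|m)<\infty$ drives exactly one path $h(\gamma)$, and this
path is continuous. If \eqref{eq:conv} holds and $\gamma_n$ drives $\pi_n$ for each
$n$, then $\pi_n\to h(\gamma)$ uniformly on $[0,T]$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:cont} with $\gamma_n\equiv\gamma$, the maps $\nu_\gamma$ and
$\phi_\gamma$ are continuous on $[0,T]\times\Rmb$. As $\phi_\gamma$ is also bounded,
Peano's theorem provides a $C^1$ function $A$ on $[0,T]$ with
\[
 \dot A(t)=\phi_\gamma(t,A(t)),\qquad A(0)=0 .
\]
The path $\pi(t)\doteq\nu_\gamma(t,A(t))$ is continuous and
$\lan\zeta,\pi(t)\ran=\dot A(t)$, so $\gamma$ drives $\pi$.

Now assume \eqref{eq:conv}, let $\gamma_n$ drive $\pi_n$, and put
$A_n(t)\doteq\int_0^t\lan\zeta,\pi_n(s)\ran\,ds$. By \eqref{eq:drive} and
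\eqref{eq:phi}, $A_n$ is Lipschitz and $\dot A_n=\phi_{\gamma_n}(t,A_n)$ a.e. Writing
$s_n\doteq\operatorname{sgn}(A_n-A)$, we have for a.e.\ $t$
\[
 \frac{d}{dt}|A_n-A|
 =s_n\big[\phi_{\gamma_n}(t,A_n)-\phi_{\gamma_n}(t,A)\big]
 +s_n\big[\phi_{\gamma_n}(t,A)-\phi_\gamma(t,A)\big].
\]
The first term on the right is nonpositive by the monotonicity in \eqref{eq:phi}.
Therefore
\begin{equation}\label{eq:key}
 \sup_{t\le T}|A_n(t)-A(t)|
 \le\int_0^T\big|\phi_{\gamma_n}(t,A(t))-\phi_\gamma(t,A(t))\big|\,dt .
\end{equation}
The right side tends to $0$ by Lemma \ref{lem:cont} and bounded convergence. So if
$t_n\to t$, then $A_n(t_n)\to A(t)$, and the lemma gives
\[
 \pi_n(t_n)=\nu_{\gamma_n}(t_n,A_n(t_n))\to\nu_\gamma(t,A(t))=\pi(t).
\]
Since $\pi$ is continuous and $[0,T]$ is compact, $\pi_n\to\pi$ uniformly. Finally, if
$\gamma$ also drives $\pi'$, the choice $(\gamma_n,\pi_n)\equiv(\gamma,\pi')$ shows
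that $\pi'=\pi$.
\end{proof}

\begin{remark}
The law of large numbers \cite[Theorem 2.1]{BFW} is the case $\gamma=m$. Almost surely
$\Gamma^n\to m$ and $V(\Gamma^n)\to V(m)$, so $\mu^n\to h(m)$ uniformly. With
$\mu_{0,t}$ the law of $B_1(t)$, we have $\dot A=e^{-A}\lan\zeta,\mu_{0,t}\ran$. Hence
$h(m)(t)=\mu_{0,t}/(1+\int_0^t\lan\zeta,\mu_{0,s}\ran\,ds)$, which solves
\eqref{eq:pde}.
\end{remark}

\section{Large deviation upper bound}\label{sec:upper}

Let $F\subset\Dmc$ be closed and $L<\infty$. Let $K$ be the closure in $\Pmc(\Smc)$ of
the set of $\gamma'$ that satisfy $V(\gamma')\le L$ and drive some path in $F$. If
$\gamma\in K$ and $R(\gamma\|m)<\infty$, then $h(\gamma)\in F$ by Proposition
\ref{prop:stab}. So \eqref{eq:Ient} gives $\inf_KR(\cdot\|m)\ge\inf_FI$. Since
$\Gamma^n$ drives $\mu^n$,
\[
 \Pbf(\mu^n\in F)\le\Pbf(\Gamma^n\in K)+\Pbf(V(\Gamma^n)>L).
\]
By Sanov's theorem and \eqref{eq:moment},
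\[
 \limsup_{n\to\infty}\frac1n\log\Pbf(\mu^n\in F)\le-\min\Big\{\inf_FI,\ cL-\kappa\Big\}.
\]
Letting $L\to\infty$ proves the upper bound.\qed

\section{Large deviation lower bound}\label{sec:lower}

Let $G\subset\Dmc$ be open. Take any $\gamma$ with $R(\gamma\|m)<\infty$ and
$h(\gamma)\in G$, and choose $L$ with $cL-\kappa>R(\gamma\|m)$. There is an open
$U\ni\gamma$ such that every path in $\Dmc$ driven by some $\gamma'\in U$ with
$V(\gamma')\le L$ lies in $G$. Otherwise, balls shrinking to $\gamma$ would supply a
sequence contradicting Proposition \ref{prop:stab}. Hence
\[
 \Pbf(\mu^n\in G)\ge\Pbf(\Gamma^n\in U)-\Pbf(V(\Gamma^n)>L).
\]
By Sanov's theorem the first term on the right is at least $e^{-nR(\gamma\|m)-o(n)}$.
The second is negligible in comparison, by \eqref{eq:moment} and the choice of $L$.
Thus
\[
 \liminf_{n\to\infty}\frac1n\log\Pbf(\mu^n\in G)\ge-R(\gamma\|m).
\]
By \eqref{eq:Ient}, the supremum of the right side over such $\gamma$ is
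$-\inf_GI$.\qed

\section{$I$ is a rate function}\label{sec:rate}

Suppose $I(\pi_n)\le M<\infty$ for all $n$. By \eqref{eq:Ient}, $\pi_n$ is driven by
some $\gamma_n$ with $R(\gamma_n\|m)\le M+1/n$. Along a subsequence,
$\gamma_n\to\gamma$ with $R(\gamma\|m)\le M$, and $\sup_nV(\gamma_n)<\infty$ by
\eqref{eq:moment}. Proposition \ref{prop:stab} gives $\pi_n\to h(\gamma)$ along this
subsequence, and $I(h(\gamma))\le M$ by \eqref{eq:Ient}. So $\{I\le M\}$ is
compact.\qed

\section{Proof of Proposition \ref{prop:ent}}\label{sec:pf}

Besides the facts in Section \ref{sec:model}, we use Girsanov's theorem with Novikov's
criterion, and L\'evy's characterization of Brownian motion \cite[Chapter 3]{KS}.

\medskip\noindent
\emph{Proof of} (a). We may assume $\Jmc(\Theta)<\infty$. Put
$\eta\doteq\Theta_{(4)}$, and pass to the usual augmentation of $\{\Gmc_t\}$, for which
$b$ is still a Brownian motion. The process $\psi(t)\doteq\int y\,\rho_t(dy)$ is the
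derivative of the adapted process $\tilde b-b$, so it has a progressively measurable
version. By Jensen's inequality,
\[
 \half\Ebf^\Theta\int_0^T\|\psi\|^2\,dt\le\Jmc(\Theta)-R(\eta\|\theta).
\]
Let $\psi_k(t)\doteq\psi(t)\one_{\{\int_0^t\|\psi\|^2ds\le k\}}$, so that
$\int_0^T\|\psi_k\|^2\,dt\le k$, and define
\[
 b_k\doteq b+\int_0^\cdot\psi_k\,dt,\qquad
 dQ_k\doteq\exp\Big(-\int_0^T\psi_k\cdot db-\half\int_0^T\|\psi_k\|^2\,dt\Big)\,d\Theta .
\]
By Girsanov's theorem, $Q_k$ is a probability measure that agrees with $\Theta$ on
$\Gmc_0$, and $b_k$ is a $\Gmc_t$-Brownian motion under $Q_k$. As $\tilde\sigma$ is
$\Gmc_0$-measurable, $(b_k,\tilde\sigma)$ has law $\mu_0\otimes\eta$ under $Q_k$. Its
law $\gamma_k$ under $\Theta$ therefore satisfies
\[
 R(\gamma_k\|\mu_0\otimes\eta)\le R(\Theta\|Q_k)
 =\half\Ebf^\Theta\int_0^T\|\psi_k\|^2\,dt\le\Jmc(\Theta)-R(\eta\|\theta).
\]
Almost surely $b_k=\tilde b$ for all large $k$, so $\gamma_k\to\Theta_{(1,4)}$. Lower
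semicontinuity and \eqref{eq:chain} now give (a).

\medskip\noindent
\emph{Proof of} (b). Let $\eta$ be the second marginal of $\gamma$. By
\eqref{eq:chain}, both $H\doteq R(\gamma\|\mu_0\otimes\eta)$ and $R(\eta\|\theta)$ are
finite. On $\Smc$ let $\Hmc_t\doteq\sigma\{x,w(s):s\le t\}$, and consider the Hilbert
space of $\Rd$-valued predictable processes with norm
$\|v\|_2^2\doteq\Ebf^\gamma\int_0^T\|v\|^2\,dt$. Call $v$ simple if it is a finite sum
$\sum_jv_j\one_{(t_j,t_{j+1}]}$ with $v_j$ bounded and $\Hmc_{t_j}$-measurable. For
such $v$ put
\[
 S(v)\doteq\sum_jv_j\cdot\big(w(t_{j+1})-w(t_j)\big),
\]
which is $\gamma$-integrable because $V(\gamma)<\infty$. Under $\mu_0\otimes\eta$ the
process $w$ is an $\Hmc_t$-Brownian motion, so
$\exp(S(v)-\half\int_0^T\|v\|^2\,dt)$ has mean one. Applying \eqref{eq:dv}, with
$\alpha v$ in place of $v$, we get
\[
 \alpha\,\Ebf^\gamma S(v)\le H+\frac{\alpha^2}{2}\|v\|_2^2\quad\text{for all }\alpha\in\Rmb,
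 \qquad\text{and so}\qquad|\Ebf^\gamma S(v)|\le\sqrt{2H}\,\|v\|_2 .
\]
The Riesz representation theorem yields a predictable $\psi$ with
\[
 \half\|\psi\|_2^2\le H,\qquad
 \Ebf^\gamma S(v)=\Ebf^\gamma\int_0^Tv\cdot\psi\,dt\quad\text{for all simple }v.
\]
Complete the filtration under $\gamma$, set $\psi=0$ on the null set where
$\int_0^T\|\psi\|^2\,dt=\infty$, and let $\beta\doteq w-\int_0^\cdot\psi\,dt$. Taking
$v=\xi\one_{(s,t]}$ with $\xi$ bounded and $\Hmc_s$-measurable shows that $\beta$ is a
continuous $\gamma$-martingale. Since $\gamma\ll\mu_0\otimes\eta$, under $\gamma$ the
process $w$ starts at $0$ and has the quadratic covariations of standard Brownian
motion. The same holds for $\beta$, as $w-\beta$ is continuous and of finite variation.
By L\'evy's characterization, $\beta$ is an $\Hmc_t$-Brownian motion under $\gamma$.

Let $\Theta$ be the law under $\gamma$ of $(w,\beta,\delta_{\psi(t)}(dy)\,dt,x)$. This
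map pulls $\Gmc_t$ back into the completed $\Hmc_t$, so property (1) holds. Properties
(2) and (3) hold by construction, $\Theta_{(1,4)}=\gamma$, and
$\Theta_{(4)}=\eta\ll\theta$. Thus $\Theta\in\Pmc_\infty$, and by \eqref{eq:chain},
\[
 \Jmc(\Theta)=\half\|\psi\|_2^2+R(\eta\|\theta)\le H+R(\eta\|\theta)=R(\gamma\|m).
\]
This proves (b), and with it Theorem \ref{thm:main}.\qed

\end{document}
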